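\documentclass[reqno]{amsart}
\usepackage[left=3.2cm, right=3.2cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle{#1}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Extremizers on hyperboloids: an elementary proof]{Extremizers for adjoint Fourier restriction on hyperboloids: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Carneiro, Oliveira e Silva, Sousa and Stovall: extremizing sequences for the non-endpoint $L^2\to L^p$ Fourier extension inequality on the hyperboloid $\Hy^d$ are precompact modulo symmetries. The proof works for all $d\geq 2$, and needs neither bilinear restriction estimates nor dyadic decompositions. It shows that a superlevel set of the extension contains many pairs of points at bounded Minkowski distance, and then obtains the required symmetry by linear algebra.
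\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
This note is about the existence of extremizers for Fourier extension from the hyperboloid. We keep the conventions of \cite{COSSS}. Let $d\geq2$ and $D:=d+1$. Points of $\R^D=\R^d\times\R$ are written $z=(x,t)$ in space-time and $\zeta=(\xi,\tau)$ in frequency, and $\widehat g(\zeta):=\int_{\R^D}e^{-iz\cdot\zeta}g(z)\,\dd z$. With $\jp{\xi}:=(1+|\xi|^2)^{1/2}$, the hyperboloid and its Lorentz-invariant measure are
\[
\Hy^d:=\{(\xi,\jp{\xi}):\xi\in\R^d\},\qquad \dd\sigma:=\frac{\dd\xi}{\jp{\xi}}.
\]
We regard functions on $\Hy^d$ as functions of $\xi$, write $L^2(\Hy^d)=L^2(\Hy^d,\sigma)$, and define the \emph{extension operator}, at first on Schwartz functions, by
\[
Tf(z):=\int_{\Hy^d}e^{iz\cdot\zeta}f(\zeta)\,\dd\sigma(\zeta).
\]
Strichartz \cite[Theorem 1]{St77} proved that
\begin{equation}\label{eq:Str}
\|Tf\|_{L^p(\R^{D})}\leq{\bf H}_{d,p}\,\|f\|_{L^2(\Hy^d)}
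\qquad\text{for}\quad p_0:=\tfrac{2(d+2)}{d}\leq p\leq\tfrac{2(d+1)}{d-1}=:p_1,
\end{equation}
where ${\bf H}_{d,p}\in(0,\infty)$ stands for the best constant. An \emph{extremizer} is a nonzero $f$ for which equality holds. An \emph{extremizing sequence} is a sequence $\{f_n\}$, normalized\footnote{This normalization is also made in \cite[Section 3]{COSSS}. No convergence statement can hold without one.} by $\|f_n\|_{L^2(\Hy^d)}=1$, such that $\|Tf_n\|_{L^p}\to{\bf H}_{d,p}$. A \emph{symmetry} is an operator on $L^2(\Hy^d)$ which leaves both sides of \eqref{eq:Str} unchanged.

\subsection{Main theorem}
Quilodr\'an \cite{Qu15} showed that \eqref{eq:Str} has no extremizers at the endpoints $(d,p)=(2,4),(2,6),(3,4)$, and asked what happens between the endpoints. Carneiro, Oliveira e Silva and Sousa \cite{COSS} proved that extremizers exist there in dimensions one and two, by exploiting the fact that $p_0$ is then an even integer. The same authors and Stovall \cite[Theorem 1]{COSSS} settled the dimensions $d\geq3$. We give a new proof of their theorem, which includes $d=2$ at no extra cost.

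\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\frac{2(d+2)}{d}<p<\frac{2(d+1)}{d-1}$. For every extremizing sequence $\{f_n\}$ of \eqref{eq:Str} there are symmetries $S_n$, each composed of a modulation and a Lorentz transformation, such that a subsequence of $\{S_nf_n\}$ converges in $L^2(\Hy^d)$ to an extremizer. In particular, extremizers exist.
\end{theorem}

The difficulty is to choose the Lorentz transformations. In \cite{COSSS} they come from a refined Strichartz inequality. Its proof combines the bilinear restriction theorems of Tao \cite{Ta03} and Candy \cite{Ca19} with an annular decoupling inequality, a Whitney decomposition into caps and sectors, and a quasi-orthogonality lemma. We know of no other proof for $d\geq3$. Bilinear theory plays the same role in related problems; see the survey \cite{NOST} and the recent paper \cite{BOS26}.

We argue in space-time instead, with the Minkowski form
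\[
Q(x,t):=t^2-|x|^2.
\]
If $f$ is nearly extremal, then $|Tf|\gtrsim1$ on a set $E$ with $|E|\simeq 1$. Up to an error which is small on $L^2$, the operator $TT^*$ is dominated by convolution with a bounded function of $Q$ that tends to zero as $|Q|\to\infty$. Hence $|Q(z-w)|\lesssim1$ for a positive proportion of the pairs $z,w\in E$. This forces a positive proportion of $E$ into a parallelepiped of bounded volume, and that parallelepiped turns out to lie in a translated Lorentz image of a fixed ball. Apart from textbook facts, the only results used without proof are inequality \eqref{eq:Str} itself and the Br\'ezis--Lieb lemma.

Several ingredients are borrowed. The plan of passing from a superlevel set to a nonzero weak limit is that of Lieb \cite{Li83b} and Fr\"ohlich, Lieb and Loss \cite{FLL86}. The splitting of $TT^*$ follows the idea of Tomas \cite{To75}, carried out in the Fock--Schwinger proper time variable \cite{Sc51} so as to respect Lorentz invariance. Mockenhaupt and Tao \cite{MT04} combined the $TT^*$ method with incidence counting over finite fields. The closest relatives of our geometric step, Proposition \ref{prop:inverse}, are the descriptions of quasi-extremals for Radon-like transforms by Christ \cite{Ch11} and Stovall \cite{St09}, in which many incidences likewise lead, through determinants, to a convex set of controlled volume. The final passage from weak to strong convergence is the standard argument of \cite{Li83a, FVV11}, which is also used in \cite{COSS, COSSS}.

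\subsection{Outline}
Section \ref{sec:prelim} records the symmetries and the local compactness of $T$. The set $E$ is constructed in Section \ref{sec:level}, and in Section \ref{sec:time} we show that it has many incidences with thickened light cones. Section \ref{sec:inverse} turns this information into a Lorentz transformation, and Section \ref{sec:end} concludes.

\subsection{Notation}
A constant is \emph{universal} if it depends on nothing but $d$ and $p$. We write $|E|$ for the Lebesgue measure of a set $E$, and $B_\rho$ for the closed Euclidean ball in $\R^D$ with center $0$ and radius $\rho$. The transpose and the operator norm of a matrix $A$ are $A^\top$ and $\|A\|$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentz transformations}
Let $J:=\operatorname{diag}(-1,\dots,-1,1)$, so that $Q(z)=z\cdot Jz$. The Lorentz group $\mathcal L$ consists of the real $D\times D$ matrices $L$ with $L^\top JL=J$; they satisfy $|\det L|=1$. Those which preserve $\Hy^d$ form a subgroup $\mathcal L^+$, and they also preserve $\sigma$. Since $\{Q=1\}$ has the two components $\pm\Hy^d$, for each $L\in\mathcal L$ one of $\pm L$ belongs to $\mathcal L^+$.

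Given $a\in\R^D$ and $L\in\mathcal L^+$, put $L':=(L^\top)^{-1}=JLJ\in\mathcal L^+$ and
\[
S_{a,L}f(\zeta):=e^{ia\cdot L'\zeta}f(L'\zeta).
\]
By the invariance of $\sigma$, this operator is unitary on $L^2(\Hy^d)$, and
\begin{equation}\label{eq:sym}
T(S_{a,L}f)(z)=Tf(a+Lz).
\end{equation}
Thus $S_{a,L}$ is a symmetry.

\subsection{Local compactness}
The next fact is a familiar version of Rellich's theorem.

\begin{lemma}\label{lem:compact}
For every $\rho>0$, the operator $T:L^2(\Hy^d)\to L^2(B_\rho)$ is compact.
\end{lemma}

\begin{proof}
The operator $T_Nf:=T(f\one_{\{|\xi|\leq N\}})$ is Hilbert--Schmidt from $L^2(\Hy^d)$ to $L^2(B_\rho)$, because its kernel is bounded and supported on a set of finite measure. Plancherel's theorem in $x$, followed by integration over $|t|\leq\rho$, gives
\[
\|(T-T_N)f\|_{L^2(B_\rho)}^2\leq2\rho(2\pi)^d\int_{|\xi|>N}|f(\xi)|^2\frac{\dd\xi}{\jp{\xi}^2}\leq\frac{2\rho(2\pi)^d}{N}\|f\|_{L^2(\Hy^d)}^2.
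\]
So $T$ is a norm limit of compact operators.
\end{proof}

\section{Beginning of the proof: a superlevel set}\label{sec:level}

Fix $p\in(p_0,p_1)$, and let $f$ satisfy
\begin{equation}\label{eq:quasi}
\|f\|_{L^2(\Hy^d)}=1,\qquad\|Tf\|_{L^p}\geq\tfrac12{\bf H}_{d,p}.
\end{equation}
For $\eps>0$, let $U:=\{|Tf|>\eps\}$. We use \eqref{eq:Str} with exponent $p_0$ outside $U$, and H\"older's inequality and \eqref{eq:Str} with exponent $p_1$ inside $U$. This gives
\[
\big(\tfrac12{\bf H}_{d,p}\big)^p\leq\int_{\R^D\setminus U}|Tf|^p+\int_U|Tf|^p
\leq\eps^{p-p_0}\,{\bf H}_{d,p_0}^{p_0}+|U|^{1-p/p_1}\,{\bf H}_{d,p_1}^p.
\]
Fix a universal $\eps>0$ for which the first term on the right is at most half of the left-hand side. Then $|U|\geq m$ for a universal $m>0$. (This is the $pqr$ lemma of \cite{FLL86}, and the only place where we need $p$ not to be an endpoint.) Choose a measurable set $E\subset U$ of measure exactly $m$, so that
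\begin{equation}\label{eq:E}
|E|=m,\qquad|Tf|>\eps\ \text{ on }E.
\end{equation}

Define $g:=Tf/|Tf|$ on $E$, and $g:=0$ elsewhere. For Schwartz functions $\varphi$ on $\R^d$, Fubini's theorem and the Cauchy--Schwarz inequality give
\[
\Big|\int_{\R^D}T\varphi\;\overline g\,\dd z\Big|=\Big|\int_{\Hy^d}\varphi\;\overline{\widehat g}\,\dd\sigma\Big|\leq\|\varphi\|_{L^2(\Hy^d)}\|\widehat g\|_{L^2(\Hy^d)}.
\]
As $\varphi\to f$ in $L^2(\Hy^d)$, the left-hand side tends to $\int_E|Tf|\geq\eps m$. Therefore
\begin{equation}\label{eq:g}
|g|=\one_E,\qquad\int_{\Hy^d}|\widehat g|^2\,\dd\sigma\geq\eps^2m^2.
\end{equation}

\section{Proper time and incidences}\label{sec:time}

\subsection{A Lorentz-invariant splitting}
We shall compare \eqref{eq:g} with the following upper bound.

\begin{lemma}\label{lem:split}
For each $\delta>0$ there is a bounded continuous function $k_\delta:\R\to\mathbb C$, with $k_\delta(r)\to0$ as $|r|\to\infty$, such that every $g\in L^1\cap L^2(\R^D)$ satisfies
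\begin{equation}\label{eq:split}
\int_{\Hy^d}|\widehat g|^2\,\dd\sigma\leq4(2\pi)^d\,\delta\,\|g\|_{L^2}^2+\iint\big|k_\delta(Q(z-w))\big|\,|g(z)|\,|g(w)|\,\dd z\,\dd w.
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\R$, set
\[
I(s):=\int_{\R^D}e^{isQ(\zeta)}|\widehat g(\zeta)|^2\,\dd\zeta.
\]
Plancherel's theorem gives $|I(s)|\leq(2\pi)^D\|g\|_{L^2}^2$. For $s\neq0$, the formula for the Fourier transform of an imaginary Gaussian gives
\begin{equation}\label{eq:Fresnel}
I(s)=\frac{c(s)}{|s|^{D/2}}\iint e^{-iQ(z-w)/(4s)}g(z)\overline{g(w)}\,\dd z\,\dd w,
\qquad c(s):=\pi^{D/2}e^{\frac{i\pi}4(1-d)\operatorname{sgn}s}.
\end{equation}
(To justify this, insert $e^{-\alpha|\zeta|^2}$ into $I(s)$, use Fubini's theorem, and let $\alpha\downarrow0$. The kernels which arise are bounded by $(\pi/|s|)^{D/2}$ and converge pointwise.) Since $D\geq3$, it follows that $I\in L^1(\R)$.

The positive Gaussians $\phi_\alpha(r):=\frac1{2\pi}\int_\R e^{isr-\alpha s^2}\,\dd s$ form an approximate identity as $\alpha\downarrow0$. Since $\widehat g$ is continuous, the substitution $r=Q(\xi,\tau)-1=\tau^2-\jp{\xi}^2$ on the half-line $\tau>0$ shows that, for every $\xi$,
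\[
\frac{|\widehat g(\xi,\jp{\xi})|^2}{2\jp{\xi}}\leq\liminf_{\alpha\downarrow0}\int_\R\phi_\alpha(Q(\xi,\tau)-1)\,|\widehat g(\xi,\tau)|^2\,\dd\tau.
\]
Integrate in $\xi$. By Fatou's lemma, Fubini's theorem and dominated convergence,
\[
\int_{\Hy^d}|\widehat g|^2\,\dd\sigma\leq\liminf_{\alpha\downarrow0}\frac1\pi\int_\R e^{-is-\alpha s^2}I(s)\,\dd s=\frac1\pi\int_\R e^{-is}I(s)\,\dd s.
\]
The contribution of $|s|\leq\delta$ has modulus at most $\frac{2\delta}\pi(2\pi)^D\|g\|_{L^2}^2$, which is the first term on the right of \eqref{eq:split}. By \eqref{eq:Fresnel}, the contribution of $|s|>\delta$ equals $\iint k_\delta(Q(z-w))g(z)\overline{g(w)}\,\dd z\,\dd w$, where
\[
k_\delta(r):=\frac1\pi\int_{|s|>\delta}\frac{c(s)e^{-is}}{|s|^{D/2}}\,e^{-ir/(4s)}\,\dd s.
\]
This integral converges absolutely, so the substitution $v=1/(4s)$ exhibits $k_\delta$ as the Fourier transform of a function in $L^1(\R)$. The Riemann--Lebesgue lemma gives the stated properties of $k_\delta$.
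\end{proof}

\subsection{Counting incidences}
For $R>0$, define
\[
\mathcal I_R(E):=\{(z,w)\in E\times E:|Q(z-w)|\leq R\}.
\]
These are the pairs for which $z$ lies on a thickened light cone with vertex $w$.

Return to the set $E$ and the function $g$ of Section \ref{sec:level}. Define $\delta$ by $4(2\pi)^d\delta=\eps^2m/4$, and then choose $R>0$ so that $|k_\delta(r)|\leq\eps^2/4$ for $|r|>R$. Both numbers are universal. From \eqref{eq:g} and \eqref{eq:split} we obtain
\[
\eps^2m^2\leq\tfrac14\eps^2m^2+\tfrac14\eps^2m^2+\|k_\delta\|_{L^\infty}|\mathcal I_R(E)|.
\]
Hence, with the universal constant $\gamma:=\eps^2/(2\|k_\delta\|_{L^\infty})$,
\begin{equation}\label{eq:many}
|\mathcal I_R(E)|\geq\gamma m^2.
\end{equation}

\section{An inverse theorem for incidences}\label{sec:inverse}

We now show that a set satisfying \eqref{eq:many} concentrates on a ball, when viewed in a suitable Lorentz frame.

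\begin{proposition}\label{prop:inverse}
Given $m,R,\gamma>0$, there are $\beta,\rho>0$, depending only on $d,m,R,\gamma$, with the following property. If $E\subset\R^D$ is measurable, $|E|=m$ and $|\mathcal I_R(E)|\geq\gamma m^2$, then
\[
|E\cap(a+LB_\rho)|\geq\beta m
\]
for some $a\in\R^D$ and $L\in\mathcal L^+$.
\end{proposition}

The proof uses a soft form of the Remez inequality (see \cite{BG73} for the sharp one). Denote by $\|q\|$ the largest modulus of a coefficient of a polynomial $q$.

\begin{lemma}\label{lem:Remez}
For each $\kappa>0$ there is $C=C(D,\kappa)$ such that $\|q\|\leq C\sup_Y|q|$ for every polynomial $q$ on $\R^D$ of degree at most $2$, and every measurable $Y\subset[-1,1]^D$ with $|Y|\geq\kappa$.
\end{lemma}

\begin{proof}
Otherwise there are such $q_n$ and $Y_n$ with $\|q_n\|=1$ and $\sup_{Y_n}|q_n|\to0$. A subsequence of $\{q_n\}$ converges uniformly on the cube to a nonzero polynomial $q$. For every $\lambda>0$, the set $\{y\in[-1,1]^D:|q(y)|\leq\lambda\}$ contains some $Y_n$, and so has measure at least $\kappa$. Letting $\lambda\downarrow0$, we find that $q$ vanishes on a set of positive measure, which is impossible.
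\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inverse}]
Choose $D+2$ points $z_0,\dots,z_{D+1}$ independently and uniformly at random from $E$, and consider the set of their common neighbors,
\[
F:=\{w\in E:|Q(w-z_i)|\leq R\ \text{ for }0\leq i\leq D+1\}.
\]

\smallskip
\noindent{\it Step 1. The set $F$ is often large.}
This is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}. Let $E_w:=\{z\in E:|Q(w-z)|\leq R\}$. By Fubini's theorem and Jensen's inequality,
\[
\mathbb E\,\frac{|F|}m=\int_E\Big(\frac{|E_w|}m\Big)^{D+2}\frac{\dd w}m\geq\Big(\frac{|\mathcal I_R(E)|}{m^2}\Big)^{D+2}\geq\gamma^{D+2}=:2\beta.
\]
Since $|F|\leq m$, the event $|F|\geq\beta m$ has probability at least $\beta$.

\smallskip
\noindent{\it Step 2. The points are rarely degenerate.}
Put $v_i:=z_i-z_0$ for $1\leq i\leq D+1$. Let $\Delta_j$ be the absolute value of the determinant of the $D$ vectors $v_i$ with $i\neq j$, and let $\Delta:=\max_j\Delta_j$. Almost surely $\Delta>0$.

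Let $\eta>0$, and suppose that $0<\Delta=\Delta_{D+1}\leq\eta$. By Cramer's rule, $v_{D+1}=\sum_{i=1}^Dc_iv_i$ with $|c_i|=\Delta_i/\Delta_{D+1}\leq1$. Thus $z_{D+1}$ lies in a parallelepiped which is determined by $z_0,\dots,z_D$ and has volume $2^D\Delta_{D+1}\leq2^D\eta$. Conditioning on $z_0,\dots,z_D$, we see that this event has probability at most $2^D\eta/m$. The same bound holds with any other index in place of $D+1$, so
\[
\mathbb P(\Delta\leq\eta)\leq(D+1)2^D\eta/m.
\]
Fix $\eta$ so that the right-hand side equals $\beta/2$. In view of Step 1, there is a choice of the points for which, after relabeling $z_1,\dots,z_{D+1}$,
\begin{equation}\label{eq:choice}
|F|\geq\beta m\qquad\text{and}\qquad|\det V|>\eta,
\end{equation}
where $V$ is the matrix with rows $v_1,\dots,v_D$. We fix this choice.

\smallskip
\noindent{\it Step 3. The set $F$ fills a positive proportion of a parallelepiped.}
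For $w\in F$ and $1\leq i\leq D$,
\[
v_i\cdot J(w-z_0)-\tfrac12Q(v_i)=\tfrac12\big(Q(w-z_0)-Q(w-z_i)\big)\in[-R,R].
\]
In other words, $VJ$ maps $F$ into a translate of $[-R,R]^D$. Setting $A:=R(VJ)^{-1}$, we can therefore write
\[
F=a+AY,\qquad\text{with }a\in\R^D\text{ and }Y\subset[-1,1]^D.
\]
By \eqref{eq:choice}, $|Y|=R^{-D}|\det V|\,|F|\geq R^{-D}\eta\beta m=:\kappa$.

\smallskip
\noindent{\it Step 4. The matrix $A$ is a Lorentz matrix times a bounded one.}
The polynomial $q(y):=Q(a+Ay-z_0)$ satisfies $|q|\leq R$ on $Y$, by the definition of $F$. Lemma \ref{lem:Remez} gives $\|q\|\leq CR$, with $C=C(D,\kappa)$. The quadratic part of $q$ is $y\cdot Gy$, where $G:=A^\top JA$ is symmetric, and hence $\|G\|\leq DCR$.

By Sylvester's law of inertia, $G$ has $d$ negative eigenvalues and a positive one. The spectral theorem then provides an orthogonal matrix $O$ and a positive diagonal matrix $\Lambda$ such that $G=O^\top\Lambda J\Lambda O$. The invertible matrix $M:=\Lambda O$ satisfies
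\[
M^\top JM=G=A^\top JA,\qquad\|M\|^2=\|G\|\leq DCR.
\]
The first relation says that $L:=AM^{-1}$ belongs to $\mathcal L$. The second implies $MY\subset B_\rho$, where $\rho:=D(CR)^{1/2}$. Consequently
\[
F=a+LMY\subset a+LB_\rho.
\]
Replacing $L$ by $-L$ does not change $LB_\rho$, so we may take $L\in\mathcal L^+$. Since $F\subset E$ and $|F|\geq\beta m$, the proposition follows.
\end{proof}

\section{End of the proof: strong convergence}\label{sec:end}

Let $\{f_n\}$ be an extremizing sequence. All but finitely many of its terms satisfy \eqref{eq:quasi}, and we discard the others. For each $n$, Sections \ref{sec:level} and \ref{sec:time} provide a set $E_n$ satisfying \eqref{eq:E} and \eqref{eq:many}, with universal $\eps,m,R,\gamma$. Let $a_n$ and $L_n$ be given by Proposition \ref{prop:inverse}, and put $h_n:=S_{a_n,L_n}f_n$. Then $\{h_n\}$ is also an extremizing sequence, and \eqref{eq:sym} yields
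\begin{equation}\label{eq:mass}
\int_{B_\rho}|Th_n|^2=\int_{a_n+L_nB_\rho}|Tf_n|^2\geq\eps^2\beta m,
\end{equation}
with universal $\beta$ and $\rho$.

Pass to a subsequence which converges weakly in $L^2(\Hy^d)$, and call its limit $h$. By Lemma \ref{lem:compact}, $Th_n\to Th$ in $L^2$ on every ball. Together with \eqref{eq:mass}, this shows that $h\neq0$. It also allows us to assume, along a further subsequence, that $Th_n\to Th$ almost everywhere. Set $\theta:=\|h\|_{L^2(\Hy^d)}^2\in(0,1]$. Weak convergence implies
\[
\|h_n-h\|_{L^2(\Hy^d)}^2\to1-\theta.
\]

The Br\'ezis--Lieb lemma \cite{BL83} states that if $\{u_n\}$ is bounded in $L^p$, $0<p<\infty$, and $u_n\to u$ almost everywhere, then $\|u_n\|_{L^p}^p-\|u_n-u\|_{L^p}^p\to\|u\|_{L^p}^p$. Applying it to $u_n=Th_n$ and using \eqref{eq:Str}, we get
\[
{\bf H}_{d,p}^p=\|Th\|_{L^p}^p+\lim_{n\to\infty}\|T(h_n-h)\|_{L^p}^p\leq{\bf H}_{d,p}^p\big(\theta^{p/2}+(1-\theta)^{p/2}\big).
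\]
As $p>2$, the last factor is less than $1$ when $0<\theta<1$. Therefore $\theta=1$, and $h_n\to h$ in $L^2(\Hy^d)$. By the continuity of $T$, the limit $h$ is an extremizer. Theorem \ref{thm:main} is proved. \qed

\end{document}
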